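\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{times}

\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spec}{spec}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
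\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[The SIN $\Theta$ Theorem]{The SIN $\Theta$ Theorem without a Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a perturbation of a self-adjoint operator moves its spectral projections by at most the supremum of the norm of the Birman--Schwinger operator. The bound is sharp. It holds for indefinite form sums and needs no gap in the spectrum. As an application, the direct rotation block diagonalizes the Coulomb--Dirac operator for every subcritical coupling, and an expansion of Douglas--Kroll--Hess type converges for all nuclear charges $Z\le137$.
\end{abstract}

\maketitle

\section{Introduction}

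The theorems of Davis and Kahan \cite{DK} bound the rotation of a spectral subspace by the size of the perturbation divided by a spectral gap. Let $A$ and $B=A+V$ be self-adjoint operators, let $\lambda\in\R$, and put
\begin{equation}\label{PQ}
P=\EE_A((\lambda,\infty)),\qquad Q=\EE_B((\lambda,\infty)).
\end{equation}
If $\lambda$ lies in a gap of length $d$ in the spectrum of $A$, and $V$ is bounded and off-diagonal with respect to $P$, their Tan $2\Theta$ Theorem reads
\begin{equation}\label{tan}
\|P-Q\|\le\sin\Big(\frac12\arctan\frac{2\|V\|}{d}\Big).
\end{equation}
Motovilov and Selin \cite{MS} extended this to relatively bounded perturbations. Grubi\v{s}i\'c, Kostrykin, Makarov, and Veseli\'c \cite{GKMV} treated indefinite quadratic forms. Their proof uses the polar decomposition of $\sign(A-\lambda)(B-\lambda)$, which is a sectorial operator under their hypotheses.

Two basic situations lie outside this theory. In the first, $\lambda$ belongs to the continuous spectrum. The natural measure of the perturbation is then the Birman--Schwinger operator
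\[
T(z)=|V|^{1/2}(A-z)^{-1}|V|^{1/2}.
\]
Kato \cite{Kato66} proved that $A$ and $B$ are unitarily equivalent if $\sup_{z\notin\R}\|T(z)\|<1$. His theory also gives estimates for $f(A)-f(B)$, see Frank and Pushnitski \cite{FP}, but they contain a constant that may blow up as the supremum approaches one. Under regularity assumptions, Pushnitski \cite{Pu} computed the \emph{essential} norm of $P-Q$ in terms of the scattering matrix; see also \cite{KM}.

In the second situation there is a gap, but $\sign(A-\lambda)(B-\lambda)$ is not sectorial. The main example is the Dirac operator with the Coulomb potential $-\gamma/|x|$, where $\gamma\approx Z/137.036$. It is defined by its form for all $\gamma<1$ \cite{Nenciu,Kato83}, whereas sectoriality fails for $\gamma>2/(\pi/2+2/\pi)\approx0.906$ \cite{EPS}. The Douglas--Kroll--Hess method of quantum chemistry block diagonalizes this operator by a power series in $\gamma$. Using the direct rotation from $\Ran P$ to $\Ran Q$, Siedentop and Stockmeyer \cite{SS} obtained the exact block diagonalization for $Z\le93$ and convergence of the series for $Z\le51$. Cuenin \cite{Cuenin} raised these numbers to $124$ and $62$, the best values known to us.

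In this paper we treat both situations by one method. For perturbations given by symmetric forms, with no assumption on the spectrum of $A$, we prove
\begin{itemize}
\item[(i)] the Sin $\Theta$ Theorem
\begin{equation}\label{main1}
\|P-Q\|\le\sup_{\eta>0}\|T(\lambda+\ii\eta)\|
\end{equation}
and, for every Borel set $\Delta\subset\R$,
\begin{equation}\label{main2}
\|\EE_A(\Delta)-\EE_B(\Delta)\|\le\sup_{\Im z>0}\|T(z)\|;
\end{equation}
in both estimates equality can occur at every value in $(0,1)$;
\item[(ii)] for semidefinite $V$ with relative form bound less than one, the identity
\[
\sup_{|f|\le1}\|f(A)-f(B)\|=2\sup_{\Im z>0}\,\Im z\,\|(A-z)^{-1}-(B-z)^{-1}\|,
\]
where $f$ runs over Borel functions.
\end{itemize}

For the Coulomb--Dirac operator we show that the direct rotation exists for $Z\le137$ and is holomorphic in the whole disc $|\gamma|<1$. The series of Siedentop and Stockmeyer converges for $Z\le118$, which covers all known elements; we do not determine its exact radius of convergence. If the direct rotation is replaced by Kato's transformation function, the series is unchanged through second order and converges for all $Z\le137$.

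The use of the polar decomposition of a sectorial operator comes from \cite{GKMV}. The new step is to apply it to
\[
K=\int_\R(A-\lambda+\ii\eta)^{-1}\,|V|\,(B-\lambda-\ii\eta)^{-1}\dd\eta .
\]
This operator satisfies $PK=KQ$ by Cauchy's theorem, and it is sectorial as soon as the right-hand side of \eqref{main1} is less than one.

\section{The First Representation Theorem for factorized perturbations}

Hilbert spaces are separable, and inner products are linear in the second argument. ``Invertible'' always means boundedly invertible. We work in the following setting.

\begin{hypothesis}\label{h1}
Let $A$ be a self-adjoint operator in $\fH$. For $s\ge0$ let $\fH_s=\Dom(|A|^s)$ with the graph norm, and let $\fH_{-s}\supset\fH$ be its antidual. Let $C$ be a bounded operator from $\fH_{1/2}$ to a Hilbert space $\fK$, and let $W$ be a self-adjoint involution in $\fK$. On $\fH_{1/2}$ define the forms
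\[
\fa[x,y]=\langle|A|^{1/2}x,\sign(A)|A|^{1/2}y\rangle,\qquad \fv[x,y]=\langle Cx,WCy\rangle .
\]
\end{hypothesis}

The standard choice is $C=|V|^{1/2}$ and $W=\sign(V)$, with $W=I$ on $\Ker V$. We also regard $A$ as a map from $\fH_{1/2}$ to $\fH_{-1/2}$. For $\gamma\in\C$ and $z\notin\spec(A)$ put
\begin{gather*}
\widehat B_\gamma=A+\gamma C^*WC\colon\ \fH_{1/2}\to\fH_{-1/2},\\
T(z)=C(A-z)^{-1}C^*,\qquad N_\gamma(z)=I+\gamma T(z)W,\qquad N=N_1 .
\end{gather*}
Note that $T(\bar z)=T(z)^*$. We write $R_\gamma(z)=(\widehat B_\gamma-z)^{-1}$ when this inverse exists. The next statement is essentially due to Kato \cite{Kato66} and Nenciu \cite{Nenciu}.

\begin{theorem}\label{repr}
Assume Hypothesis \ref{h1}.
\begin{itemize}
\item[(i)] For $z\notin\spec(A)$, the map $\widehat B_\gamma-z$ is invertible if and only if $N_\gamma(z)$ is. In that case
\begin{equation}\label{res}
R_0-R_\gamma=\gamma R_0C^*WCR_\gamma,\qquad CR_\gamma=N_\gamma^{-1}CR_0 .
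\end{equation}
\item[(ii)] Let $\gamma$ be real and let $N_\gamma(z_0)$ be invertible for some $z_0\notin\R$. Then exactly one self-adjoint operator $B_\gamma$ with domain in $\fH_{1/2}$ satisfies
\[
\langle x,B_\gamma y\rangle=\fa[x,y]+\gamma\fv[x,y],\qquad x\in\fH_{1/2},\ y\in\Dom(B_\gamma).
\]
Its domain is dense in $\fH_{1/2}$, and $N_\gamma(z)$ is invertible for all $z\notin\R$.
\end{itemize}
\end{theorem}

\begin{proof}
(i). We have $\widehat B_\gamma-z=(A-z)(I+\gamma R_0C^*WC)$, and $I+XY$ is invertible exactly when $I+YX$ is. The first formula in \eqref{res} is the resolvent identity. Applying $C$ to it gives the second.

(ii). The map $\widehat B_\gamma-z_0$ is invertible, and so is its adjoint $\widehat B_\gamma-\bar z_0$. Let $B_\gamma$ be the restriction of $\widehat B_\gamma$ to those $y$ for which $\widehat B_\gamma y\in\fH$. Its domain $R_\gamma(z_0)\fH$ is dense in $\fH_{1/2}$. It is symmetric, and $B_\gamma-z_0$ and $B_\gamma-\bar z_0$ are onto, so it is self-adjoint. Any other operator with the stated properties is a self-adjoint restriction of $B_\gamma$, hence equals $B_\gamma$. Finally, for $z\notin\R$ the map $\widehat B_\gamma-z$ is injective and has the right inverse $(I+(z-z_0)(B_\gamma-z)^{-1})R_\gamma(z_0)$.
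\end{proof}

We write $B=B_1$.

\section{The Sin $\Theta$ Theorem}\label{sec:sin}

For $0\le\theta<\pi/2$ let $\Sigma_\theta=\{re^{\ii\phi}: r\ge0,\ |\phi|\le\theta\}$. Call a bounded operator \emph{$\theta$-sectorial} if its numerical range lies in $\Sigma_\theta$. This property is preserved by positive linear combinations, by weak limits, and by passing to a bounded inverse. Our main result shows that the rotation is controlled by the phase of $N(z)$ alone.

\begin{theorem}\label{thm:sin}
Assume Hypothesis \ref{h1}, and let $N(\ii)$ be invertible.
\begin{itemize}
\item[(i)] Let $\lambda\in\R$. If $N(\lambda+\ii\eta)$ is $\theta$-sectorial for all real $\eta\ne0$, then the projections \eqref{PQ} satisfy
\[
\|P-Q\|\le\sin\theta .
\]
\item[(ii)] If $N(z)$ is $\theta$-sectorial for all $z\notin\R$, then $B=U^*AU$ with a $\theta$-sectorial unitary operator $U$. For all Borel sets $\Delta$ and bounded Borel functions $f$,
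\[
\|\EE_A(\Delta)-\EE_B(\Delta)\|\le\sin\theta,\qquad \|f(A)-f(B)\|\le2\sin\theta\,\sup|f| .
\]
\end{itemize}
\end{theorem}

The proof needs two auxiliary statements. The first assertion of the following one is due to Woronowicz \cite{Wo}, and is the tool used in \cite{GKMV}. Recall that $\Ker K=\Ker K^*$ for a $\theta$-sectorial operator $K$.

\begin{proposition}\label{polar}
Let $K=U|K|$ be the polar decomposition of a $\theta$-sectorial operator, with $U$ made unitary by setting $U=I$ on $\Ker K$. Then $U$ is $\theta$-sectorial, and
\begin{equation}\label{arc}
\|U-\cos\theta\|\le\sin\theta .
\end{equation}
If two orthogonal projections $P_1$, $P_2$ agree on $\Ker K$ and satisfy $P_1K=KP_2$, then $P_1U=UP_2$ and $\|P_1-P_2\|\le\sin\theta$.
\end{proposition}

\begin{proof}
For $\epsilon>0$ write $K+\epsilon=U_\epsilon|K+\epsilon|$. If $\zeta\notin\Sigma_\theta$, the numerical range of $K+\epsilon-\zeta|K+\epsilon|$ stays away from zero, so $U_\epsilon-\zeta$ is invertible. Thus the unitary operator $U_\epsilon$ is $\theta$-sectorial. We have $U_\epsilon=I$ on $\Ker K$, and $U_\epsilon|K|\to K$ in norm as $\epsilon\to0$. Hence $U_\epsilon\to U$ strongly, and $U$ is $\theta$-sectorial. The spectral theorem gives \eqref{arc}.

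From $P_1K=KP_2$ and its adjoint we see that $P_2$ commutes with $|K|$. Therefore $P_1U=UP_2$ on $\Ran|K|$. On $\Ker K$ this equality holds by assumption. Finally,
\[
\|P_1-P_2\|=\|[P_1,U-\cos\theta]\|\le\sin\theta,
\]
because $[P_1,X]=P_1XP_1^\perp-P_1^\perp XP_1$ has norm at most $\|X\|$.
\end{proof}

\begin{lemma}\label{cauchy}
Let $H_1$, $H_2$ be self-adjoint operators in $\fH$ with domains in $\fH_{1/2}$, and let $G$ be a bounded operator from $\fH_{1/2}$ to a Hilbert space $\fL$. Suppose that
\[
(\Phi_jx)(\eta)=G(H_j-\ii\eta)^{-1}x,\qquad j=1,2,
\]
defines bounded operators $\Phi_j\colon\fH\to L^2(\R;\fL)$. Then $K=\Phi_1^*\Phi_2$ satisfies
\[
\EE_{H_1}((0,\infty))\,K=K\,\EE_{H_2}((0,\infty)).
\]
\end{lemma}

\begin{proof}
Since $1/\eta$ is not square integrable, $\Phi_j$ vanishes on $\Ker H_j$. By density it is then enough to show that $\langle x,Ky\rangle=0$ for $x\in\Ran\EE_{H_1}(\Delta_1)$ and $y\in\Ran\EE_{H_2}(\Delta_2)$, where $\Delta_1,\Delta_2\subset\R\setminus\{0\}$ are compact intervals on opposite sides of the origin. The function
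\[
z\mapsto\langle G(H_1+\bar z)^{-1}x,\,G(H_2-z)^{-1}y\rangle
\]
is holomorphic outside $(-\Delta_1)\cup\Delta_2$ and is $O(|z|^{-2})$ at infinity. All its singularities lie on one side of the imaginary axis. Its integral over that axis is therefore zero, and this integral equals $\ii\langle x,Ky\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sin}]
In case (i) we may take $\lambda=0$, and we put $\Omega=\ii\R\setminus\{0\}$. In case (ii) put $\Omega=\C\setminus\R$. Since neither $N$ nor $N^{-1}$ is assumed to be bounded on $\Omega$, we first compare two intermediate couplings.

\emph{Step 1.} For $0\le t<1$ we have $N_t=(1-t)I+tN$, so $\|N_t^{-1}\|\le(1-t)^{-1}$ on $\Omega$. By Theorem \ref{repr}, $B_t$ is defined for all $t\in[0,1]$, and by \eqref{res} it is norm resolvent continuous in $t$. Put $T_t=CR_tC^*$. Then
\begin{equation}\label{Tt}
T_t=N_t^{-1}T=t^{-1}(I-N_t^{-1})W,\qquad 0<t\le1 .
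\end{equation}
Hence $M_t=\sup_\Omega\|T_t\|$ is finite for $0<t<1$.

Fix $0<s<t<1$ and let $\kappa=(1-t)/(1-s)\in(0,1)$. On $\Omega$ we have $CR_s=N_s^{-1}N_t\,CR_t$ and
\[
N_s^{-1}N_t=\kappa I+(1-\kappa)\big(sI+(1-s)N^{-1}\big)^{-1}.
\]
The last term is $\theta$-sectorial. Consequently
\begin{equation}\label{point}
\langle CR_s(z)x,CR_t(z)x\rangle-\kappa\|CR_t(z)x\|^2\in\Sigma_\theta,\qquad z\in\Omega,\ x\in\fH .
\end{equation}

\emph{Step 2.} We construct bounded operators $\Phi_t\colon\fH\to L^2(\R;\fK)$, $0<t<1$, and put $K=\Phi_s^*\Phi_t$.

In case (i) let $(\Phi_tx)(\eta)=CR_t(\ii\eta)x$. For a continuous $\fK$-valued function $g$ with compact support in $(0,\infty)$, the resolvent identity and Hilbert's inequality give
\begin{align*}
\Big\|\int R_t(-\ii\eta)C^*g(\eta)\dd\eta\Big\|^2
&=\iint\Big\langle g(\eta),\frac{T_t(\ii\eta)-T_t(-\ii\xi)}{\ii(\eta+\xi)}\,g(\xi)\Big\rangle\dd\eta\dd\xi\\
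&\le2\pi M_t\|g\|_{L^2}^2 .
\end{align*}
The same holds on $(-\infty,0)$, so $\Phi_t$ is bounded by duality. Lemma \ref{cauchy} shows that
\begin{equation}\label{inter}
\EE_{B_s}(\Delta)K=K\EE_{B_t}(\Delta)
\end{equation}
for $\Delta=(0,\infty)$. Integrating \eqref{point}, we find that $K-\kappa\Phi_t^*\Phi_t$ is $\theta$-sectorial.

In case (ii) we use Kato's smoothness inequality \cite[Theorem 5.1]{Kato66}: for a self-adjoint operator $H$ and a bounded operator $G$,
\[
\int_\R\|Ge^{-\ii\tau H}x\|^2\dd\tau\le2\|x\|^2\sup_{z\notin\R}|\Im z|\,\|G(H-z)^{-1}\|^2 .
\]
Apply it to $H=B_t$ and $G=C\EE_{B_t}([-n,n])$, $n=1,2,\dots$, and note that $|\Im z|\,\|CR_t(z)\|^2=\|\Im T_t(z)\|\le M_t$. It follows that
\[
(\Phi_tx)(\tau)=Ce^{-\ii\tau B_t}x
\]
extends from vectors of bounded spectral support to a bounded operator. Since $\Phi_t$ turns the unitary group of $B_t$ into translations, $e^{\ii\tau B_s}Ke^{-\ii\tau B_t}=K$ for all $\tau$. Thus \eqref{inter} holds for every Borel set $\Delta$. By Plancherel's theorem on the two half-lines,
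\begin{multline*}
2\pi\int_\R e^{-2\epsilon|\tau|}\langle(\Phi_sx)(\tau),(\Phi_tx)(\tau)\rangle\dd\tau\\
=\sum_\pm\int_\R\langle CR_s(\xi\pm\ii\epsilon)x,CR_t(\xi\pm\ii\epsilon)x\rangle\dd\xi ,
\end{multline*}
and the same is true with $s$ replaced by $t$. Using \eqref{point} and letting $\epsilon\downarrow0$, we find again that $K-\kappa\Phi_t^*\Phi_t$ is $\theta$-sectorial.

\emph{Step 3.} In both cases $K$ is $\theta$-sectorial, and $Kx=0$ implies $\Phi_tx=0$. For such $x$ we have $CR_t(z)x=0$ on $\Omega$, and hence
\[
R_s(z)x-R_t(z)x=(t-s)R_s(z)C^*WCR_t(z)x=0 .
\]
By analyticity this holds for all $z\notin\R$, so the spectral projections of $B_s$ and $B_t$ agree on $\Ker K$. Proposition \ref{polar} gives a $\theta$-sectorial unitary operator $U_{s,t}$ such that
\begin{equation}\label{st}
\EE_{B_s}(\Delta)U_{s,t}=U_{s,t}\EE_{B_t}(\Delta),\qquad\|\EE_{B_s}(\Delta)-\EE_{B_t}(\Delta)\|\le\sin\theta
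\end{equation}
for the sets $\Delta$ in \eqref{inter}.

\emph{Step 4.} It remains to let $s\to0$ and $t\to1$. In case (ii) let $K_0$ be a weak limit point of $U_{s,t}$. It is $\theta$-sectorial and satisfies $\Re K_0\ge\cos\theta$, so its kernel is trivial. By norm resolvent continuity it intertwines the resolvents of $A$ and $B$, hence also their spectral measures. Proposition \ref{polar}, applied to $K_0$, gives $U$ and the bound for projections. The bound for functions follows from \eqref{arc}, since $\|f(A)-f(B)\|=\|[f(A),U-\cos\theta]\|$.

In case (i) we must deal with a possible eigenvalue at zero. For $t\in\{0,1\}$ put $F_t=C\EE_{B_t}(\{0\})$. As $\eta\to0$, we have $\eta(B_t-\ii\eta)^{-1}\to\ii\EE_{B_t}(\{0\})$ strongly. The identity
\[
R_t(z)=R_t(\ii)+(z-\ii)R_t(\ii)^2+(z-\ii)^2R_t(\ii)R_t(z)R_t(\ii)
\]
then gives $\eta T_t(\ii\eta)\to\ii F_tF_t^*$ strongly. The operators $N=I+T_0W$ and $N^{-1}=I-T_1W$ are $\theta$-sectorial. Multiplying them by $|\eta|$ and letting $\eta\to\pm0$, we see that both operators $\pm\ii F_tF_t^*W$ are $\theta$-sectorial. Hence $F_0=F_1=0$.

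Thus $\Ker A=\Ker B$, and this subspace lies in the kernel of every $B_t$. On its orthogonal complement zero is an eigenvalue of neither $A$ nor $B$. Resolvent convergence therefore implies that $\EE_{B_s}((0,\infty))\to P$ and $\EE_{B_t}((0,\infty))\to Q$ strongly \cite[Theorem VIII.1.15]{Katobook}. The norm bound in \eqref{st} survives strong limits, and the theorem follows.
\end{proof}

The estimates announced in the introduction are a special case.

\begin{corollary}\label{cor:BS}
Assume Hypothesis \ref{h1}. If the right-hand side of \eqref{main1}, respectively \eqref{main2}, is less than one, then $\fa+\fv$ defines a self-adjoint operator $B$, and \eqref{main1}, respectively \eqref{main2}, holds.
\end{corollary}

\begin{proof}
If $\|T(z)\|\le\nu<1$, then $N(z)$ and $N(\bar z)$ are invertible and have their numerical ranges in the disc $|\zeta-1|\le\nu$. This disc lies in $\Sigma_\theta$ for $\theta=\arcsin\nu$.
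\end{proof}

\begin{example}
Let $A=-\Delta$ in $L^2(\R^3)$, and let $V$ be a real potential with $|V|\le\nu A$ in the form sense, where $\nu<1$. The integral kernel of $T(z)$ is dominated pointwise by that of $|V|^{1/2}A^{-1}|V|^{1/2}$, so $\|T(z)\|\le\nu$. Hence every spectral projection of $A+V$ is within distance $\nu$ of the corresponding free one.
\end{example}

\section{Analytic block diagonalization}\label{sec:block}

We now let the coupling constant range over the open unit disc $\D$.

\begin{hypothesis}\label{h2}
In addition to Hypothesis \ref{h1}, let $A$ be invertible and let $\|T(\ii\eta)\|\le1$ for all $\eta\in\R$.
\end{hypothesis}

In this section and the next, $\|x\|_s=\||A|^sx\|$, and all resolvents are taken at $z=\ii\eta$. By the spectral theorem,
\begin{equation}\label{square}
\int_\R|\eta|^{1-2b}\,\||A|^bR_0x\|^2\dd\eta=c_b\|x\|^2,\qquad0<b<1,
\end{equation}
with finite constants $c_b$ and $c_{1/2}=\pi$.

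For $-1<\gamma<1$ the operator $B_\gamma$ is invertible. Put $J=\sign(A)=2P-I$ and $J_\gamma=\sign(B_\gamma)=2Q_\gamma-I$. Corollary \ref{cor:BS}, with $C$ and $W$ rescaled, gives
\begin{equation}\label{gam}
\|P-Q_\gamma\|\le|\gamma|<1 .
\end{equation}
Hence the direct rotation \cite{DK}
\[
U_\gamma=(J_\gamma J)^{1/2}=(Q_\gamma P+Q_\gamma^\perp P^\perp)\big(I-(P-Q_\gamma)^2\big)^{-1/2}
\]
is defined. It is unitary, and $U_\gamma^*B_\gamma U_\gamma$ is block diagonal with respect to $P$.

\begin{theorem}\label{thm:rot}
Assume Hypothesis \ref{h2}. Then $J_\gamma$ and $U_\gamma$ extend to holomorphic functions $\D\to\cB(\fH)$ with invertible values.
\end{theorem}

\begin{proof}
By \eqref{res} and \eqref{square}, the weak integral in
\begin{equation}\label{Jg}
J_\gamma=J+\frac1\pi\int_\R(R_\gamma-R_0)\dd\eta
=\lim_{l\to\infty}\frac1\pi\int_{-l}^lR_\gamma\dd\eta
\end{equation}
converges and defines a holomorphic function on $\D$. For real $\gamma$ it equals $\sign(B_\gamma)$, so $J_\gamma^2=I$ throughout $\D$.

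For $\epsilon>0$ let $Gx=(Cx,\epsilon|A|^{1/2}x)\in\fK\oplus\fH$, and define $K_\gamma$ by
\[
\langle x,K_\gamma y\rangle=\int_\R\langle GR_0x,GR_\gamma y\rangle\dd\eta .
\]
We have $\|GR_0C^*\|\le1+c\epsilon$ with $c=\|C|A|^{-1/2}\|$. By \eqref{res} and \eqref{square}, $K_\gamma$ is bounded and holomorphic on $\D$. Lemma \ref{cauchy} gives $JK_\gamma=K_\gamma J_\gamma$ for real $\gamma$, and hence for all $\gamma\in\D$.

Fix $\gamma\in\D$ and choose $\epsilon$ so that $q=|\gamma|(1+c\epsilon)<1$. By \eqref{res}, the vectors $f=GR_0x$ and $g=GR_\gamma x$ satisfy $\|f-g\|\le q\|g\|$. Thus
\[
\Re\langle f,g\rangle\ge(1-q)\|g\|^2\ge\tfrac14(1-q)\|f\|^2,
\]
and integration gives $\Re K_\gamma\ge\frac\pi4(1-q)\epsilon^2$. It follows that
\[
J_\gamma+tJ=K_\gamma^{-1}J\,(K_\gamma+tJK_\gamma J)
\]
is invertible for every $t\ge0$. The spectrum of $J_\gamma J$ therefore avoids $(-\infty,0]$, and the principal square root
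\begin{equation}\label{root}
U_\gamma=\frac1\pi\int_0^\infty t^{-1/2}J_\gamma J\,(J_\gamma J+t)^{-1}\dd t
\end{equation}
is holomorphic and invertible on $\D$.
\end{proof}

To expand the block diagonal operator itself, one needs a transformation that is holomorphic on the form domain.

\begin{definition}
Let $0<\varrho\le1$. A holomorphic family $Y_\gamma$, $|\gamma|<\varrho$, of invertible operators in $\cB(\fH_{1/2})$ is \emph{admissible} if, for real $\gamma$, it extends to a unitary operator in $\fH$ with $Y_\gamma J=J_\gamma Y_\gamma$. The associated \emph{expansion} is the Taylor series
\[
\fh_\gamma[x,y]:=(\fa+\gamma\fv)[Y_{\bar\gamma}x,Y_\gamma y]=\sum_{k=0}^\infty\gamma^k\fh^{(k)}[x,y],\qquad x,y\in\fH_{1/2}.
\]
\end{definition}

Admissibility yields convergence by the argument of \cite{SS}.

\begin{proposition}\label{conv}
Assume Hypothesis \ref{h2}, and let $Y_\gamma$ be admissible. Then each $\fh^{(k)}$ is symmetric and block diagonal with respect to $P$. If $-\varrho<\gamma<\varrho$ and $n$ is large, the form $\sum_{k\le n}\gamma^k\fh^{(k)}$ defines an invertible self-adjoint operator $H_{\gamma,n}$, and for every $q>|\gamma|/\varrho$
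\begin{equation}\label{rate}
\big\|H_{\gamma,n}^{-1}-(Y_\gamma^*B_\gamma Y_\gamma)^{-1}\big\|=O(q^n),\qquad n\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
Let $\gamma$ be real. Then $J_\gamma=Y_\gamma JY_\gamma^{-1}$ is bounded on $\fH_{1/2}$. It is symmetric with respect to the form $\fa+\gamma\fv$ on $\Dom(B_\gamma)$, hence on $\fH_{1/2}$ by density. So $\fh_\gamma$ is symmetric and block diagonal, and the same is true of its Taylor coefficients.

The form $\fh_\gamma$ is given by an isomorphism $\fH_{1/2}\to\fH_{-1/2}$ whose part in $\fH$ is $Y_\gamma^*B_\gamma Y_\gamma$. By Cauchy's estimates, the partial sums approximate this isomorphism in norm with error $O(q^n)$. For large $n$ they are isomorphisms too, and their inverses converge at the same rate. Their parts in $\fH$ are self-adjoint, as in Theorem \ref{repr}.
\end{proof}

Kato's transformation function \cite[Section II.4.2]{Katobook} is the solution of
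\begin{equation}\label{ode}
\widetilde U_\gamma'=\tfrac12J_\gamma'J_\gamma\,\widetilde U_\gamma,\qquad\widetilde U_0=I,
\end{equation}
where the prime is the derivative in $\gamma$.

\begin{theorem}\label{thm:kato}
Assume Hypothesis \ref{h2}, and suppose that $V=C^*WC$ maps $\Dom(A)$ into $\fH$. Then $J_\gamma$ is holomorphic on $\D$ with values in $\cB(\fH_{1/2})$, and $\widetilde U_\gamma$ is admissible with $\varrho=1$.
\end{theorem}

\begin{proof}
We first gain a little regularity, in the manner of \v{S}ne\u{\i}berg \cite{Sn}. By the closed graph theorem and duality, $V$ is bounded from $\fH_1$ to $\fH$ and from $\fH$ to $\fH_{-1}$. By the three lines theorem, $F(\zeta)=|A|^{\zeta-1}V|A|^{-\zeta}$ is bounded and holomorphic for $0<\Re\zeta<1$. For $0<s<1$, the operator $I+\gamma R_0V$ in $\fH_s$ is unitarily equivalent to
\[
M(s)=I+\gamma|A|R_0F(s)
\]
in $\fH$. Let $|\gamma|\le\gamma_0<1$. In $\fH_{1/2}$ the inverse of $I+\gamma R_0V$ is $I-\gamma R_0C^*WN_\gamma^{-1}C$, so $M(1/2)^{-1}$ is bounded uniformly in $\gamma$ and $\eta$. Since $F$ is norm continuous and $\||A|R_0\|\le1$, the same holds for $M(s)^{-1}$ with some $s=\frac12+b$, $0<b<\frac12$. Now
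\[
R_\gamma-R_0=-\gamma R_0|A|^{1-s}F(s)M(s)^{-1}|A|^sR_0 ,
\]
and so, for $x\in\Dom(A)$ and $y\in\fH$,
\[
\big|\langle|A|^{1/2}x,(R_\gamma-R_0)|A|^{-1/2}y\rangle\big|\le c\,\||A|^{1-b}R_0x\|\,\||A|^bR_0y\| .
\]
The weights in \eqref{square} for $b$ and $1-b$ are reciprocal. By the Cauchy--Schwarz inequality, the integral of the right-hand side over $\eta$ is at most $c'\|x\|\|y\|$. In view of \eqref{Jg}, $J_\gamma$ is locally bounded in $\cB(\fH_{1/2})$, and hence holomorphic there.

The linear equation \eqref{ode} thus has a holomorphic invertible solution on $\D$ both in $\cB(\fH)$ and in $\cB(\fH_{1/2})$. By uniqueness the second is the restriction of the first. From $J_\gamma'J_\gamma=-J_\gamma J_\gamma'$ we get $(\widetilde U_\gamma^{-1}J_\gamma\widetilde U_\gamma)'=0$. The same relation shows that $J_\gamma'J_\gamma$ is skew-adjoint for real $\gamma$, so that $\widetilde U_\gamma$ is then unitary.
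\end{proof}

\begin{remark}
The expansions belonging to $U_\gamma$ and $\widetilde U_\gamma$ agree through order $\gamma^2$. Indeed, $U_\gamma=e^{\Xi}$, where $\Xi=O(\gamma)$ anticommutes with $J$. The block diagonal part of $U_\gamma^{-1}U_\gamma'$ is $-\frac12[\Xi,\Xi']+O(\gamma^3)=O(\gamma^2)$, while that of $\widetilde U_\gamma^{-1}\widetilde U_\gamma'$ is zero. Hence the block diagonal operator $U_\gamma^{-1}\widetilde U_\gamma$ equals $I+O(\gamma^3)$.
\end{remark}

\section{The Dirac operator up to the critical coupling}

Let $\fH=L^2(\R^3;\C^4)$, and let
\[
A=\begin{pmatrix}I&D\\ D&-I\end{pmatrix},\qquad D=-\ii\sigma\cdot\nabla,\qquad \beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix},
\]
where $\sigma$ is the vector of Pauli matrices. Thus $A$ is the free Dirac operator, and $\fH_s$ is the Sobolev space of order $s$. We write $r=|x|$ and use the inequalities of Hardy and Kato,
\begin{equation}\label{HK}
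\|r^{-1}\psi\|\le2\|\psi\|_1,\qquad\|r^{-1/2}\psi\|^2\le\tfrac\pi2\|\psi\|_{1/2}^2 .
\end{equation}

\begin{theorem}\label{thm:dirac}
Let $V$ be a measurable function with values in the Hermitian $4\times4$ matrices such that $\|V(x)\|\le1/|x|$. For $-1<\gamma<1$ let $B_\gamma$ be the self-adjoint realization of $A+\gamma V$ with domain in $\fH_{1/2}$.
\begin{itemize}
\item[(i)] We have $\|P-Q_\gamma\|\le|\gamma|$. The direct rotation $U_\gamma$ block diagonalizes $B_\gamma$, and its Taylor series converges in norm for $|\gamma|<1$.
\item[(ii)] The expansion belonging to $\widetilde U_\gamma$ converges in the sense of \eqref{rate} with $\varrho=1$.
\item[(iii)] If $V$ is scalar and radial, the expansion belonging to $U_\gamma$ converges in the sense of \eqref{rate} with $\varrho=\sqrt3/2$.
\end{itemize}
\end{theorem}

For $V=-1/r$, the upper block of the expansion in (iii) is the series of \cite{SS}, up to conjugation with the free Foldy--Wouthuysen transformation.

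The proof uses an involution other than $J$. It comes from splitting spinors according to the sign of the spin-orbit operator, as in \cite{DELV}. Let $\sigma_r=\sigma\cdot x/r$ and $k=I+\sigma\cdot L$, where $L=-\ii x\times\nabla$. The operator $k$ acts in the angular variables, has spectrum $\mathbb Z\setminus\{0\}$, and anticommutes with $\sigma_r$. Moreover,
\[
D=-\ii\sigma_r\Big(\partial_r+\frac1r-\frac kr\Big),
\]
see \cite[Section 4.6]{Thaller}. Put $e=\sign(k)$ and
\[
S=\begin{pmatrix}0&\ii\sigma_re\\ \ii\sigma_re&0\end{pmatrix}.
\]
This is a self-adjoint involution. It anticommutes with $e$ and $\beta$, and commutes with functions of $r$.

\begin{lemma}\label{lem:S}
For $a\in\{0,1\}$, $\eta\in\R$, and $\psi\in\fH_1$,
\[
\Re\langle r^{-a}S\psi,(A-\ii\eta)\psi\rangle\ge\Big\langle r^{-(1+a)/2}\psi,\Big(I-\frac a2e\Big)r^{-(1+a)/2}\psi\Big\rangle .
\]
\end{lemma}

\begin{proof}
By \eqref{HK} and density we may assume that $\psi\in C_c^\infty(\R^3\setminus\{0\})$. The terms with $\beta$ and $\ii\eta$ have zero real part. Further,
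\[
S(A-\beta)=\frac{|k|}r-e\Big(\partial_r+\frac1r\Big).
\]
Regard $f=r\psi$ as a function of $r$ with values in $L^2(\mathbb S^2;\C^4)$. The left-hand side then equals
\[
\int_0^\infty\Big(r^{-1-a}\langle f,|k|f\rangle-\frac12r^{-a}\partial_r\langle f,ef\rangle\Big)\dd r .
\]
Integrate by parts and use $|k|\ge I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dirac}]
(i), (ii). Apply Lemma \ref{lem:S} with $a=0$ to $\psi=R_0r^{-1/2}g$, where $g\in C_c^\infty(\R^3\setminus\{0\})$. This gives the known bound (cf.\ \cite{Kato83})
\[
\|r^{-1/2}(A-\ii\eta)^{-1}r^{-1/2}\|\le1 .
\]
Hence Hypothesis \ref{h2} holds with $C=|V|^{1/2}$. By \eqref{HK}, $V$ maps $\Dom(A)$ into $\fH$. The claims follow from \eqref{gam}, Theorems \ref{thm:rot} and \ref{thm:kato}, and Proposition \ref{conv}.

(iii). Let $\gamma\in\C$ with $|\gamma|<\sqrt3/2$. By Theorem \ref{thm:kato} and \eqref{root}, admissibility of $U_\gamma$ follows once we show that $J_\gamma+tJ$ is invertible in $\fH_{1/2}$ for all $t\ge0$.

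Write $V=v(r)/r$ with $|v|\le1$. Since $e$ and $S$ anticommute,
\[
\big\|(\Re\gamma)\,vS-\tfrac12e\big\|\le\sqrt{|\gamma|^2+\tfrac14}=:1-\delta,\qquad\delta>0 .
\]
Lemma \ref{lem:S} with $a=1$ therefore gives
\begin{equation}\label{lyap}
\Re\langle r^{-1}S\psi,(A+\gamma V-\ii\eta)\psi\rangle\ge\delta\|r^{-1}\psi\|^2,\qquad\psi\in\fH_1,
\end{equation}
and the same holds for every coupling on the segment $[0,\gamma]$. In particular,
\[
\|(A-\ii\eta)\psi\|\le(1+\delta^{-1})\|(A+\gamma V-\ii\eta)\psi\|
\]
along this segment. By the method of continuity, $A+\gamma V-\ii\eta$ maps $\fH_1$ onto $\fH$. Thus $R_\gamma\fH=\fH_1$.

Let $\phi\in\fH_1$. Insert $\psi=R_\gamma\phi$ into \eqref{lyap}, use the symmetry of $r^{-1}S$, and integrate over $\eta$. By \eqref{Jg},
\[
\Re\langle r^{-1}S\phi,J_\gamma\phi\rangle\ge\delta\,\mathcal I,\qquad\text{where}\quad\mathcal I=\frac1\pi\int_\R\|r^{-1}R_\gamma\phi\|^2\dd\eta .
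\]
At zero coupling the same argument gives $\Re\langle r^{-1}S\phi,J\phi\rangle\ge0$. For $g=(J_\gamma+tJ)\phi$ we conclude from \eqref{HK} that
\[
\delta\,\mathcal I\le\Re\langle r^{-1}S\phi,g\rangle\le\tfrac\pi2\|\phi\|_{1/2}\|g\|_{1/2}.
\]
On the other hand, $J_\gamma-J=-\frac\gamma\pi\int R_0VR_\gamma\dd\eta$. Hence \eqref{square} with $b=1/2$ gives $\|(J_\gamma-J)\phi\|_{1/2}^2\le\mathcal I$. Since $(1+t)J\phi=g-(J_\gamma-J)\phi$, we obtain
\[
\|\phi\|_{1/2}\le\|g\|_{1/2}+\Big(\frac\pi{2\delta}\|\phi\|_{1/2}\|g\|_{1/2}\Big)^{1/2}.
\]
So $J_\gamma+tJ$ is bounded below in $\fH_{1/2}$, uniformly in $t\ge0$. It is invertible at $t=0$, because $J_\gamma^2=I$. By the method of continuity it is invertible for all $t\ge0$.
\end{proof}

\begin{remark}
Section \ref{sec:block} also applies to molecules of arbitrary total charge. Let $V=-\sum_{j=1}^m\nu_j/|x-y_j|$ with $0<\nu_j<1$, and let $d$ be the least distance between the nuclei. Then $|V|^{1/2}\le w_0+w_1+\dots+w_m$, where $w_0=(3\sum_j\nu_j/d)^{1/2}$ and $w_j$ is the restriction of $(\nu_j/|x-y_j|)^{1/2}$ to $|x-y_j|<d/3$. The terms $w_jR_0w_j$, $j\ge1$, act on disjoint balls, so their sum has norm at most $\max\nu_j$. The terms containing $w_0$ are $O(d^{-1/2})$. The remaining ones are exponentially small, since the kernel of $R_0$ is $O(e^{-|x-y|/2})$ for $|x-y|\ge1$, uniformly in $\eta$. Hence $\nu=\sup_\eta\|T(\ii\eta)\|<1$ for large $d$, and the results hold for $V/\nu$ at the coupling $\gamma=\nu$.
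\end{remark}

\section{Two sharp results in the semidefinite case}

When $\fv$ has a sign, the angle in Theorem \ref{thm:sin} can be read off from the two resolvents. For $\Im z>0$ put
\[
\rho(z)=\Im z\,\|(A-z)^{-1}-(B-z)^{-1}\| .
\]

\begin{theorem}\label{thm:semi}
Assume Hypothesis \ref{h1} with $W=I$ or $W=-I$. Suppose that $\|Cx\|^2\le b\||A|^{1/2}x\|^2+a\|x\|^2$ with $b<1$ and $a\ge0$. Then, for every $\lambda\in\R$,
\begin{equation}\label{semi1}
\|P-Q\|\le\sup_{\eta>0}\rho(\lambda+\ii\eta).
\end{equation}
Moreover, with $f$ running over Borel functions,
\begin{equation}\label{semi2}
\sup_{|f|\le1}\|f(A)-f(B)\|=2\sup_{\Im z>0}\rho(z).
\end{equation}
\end{theorem}

\begin{proof}
We have $\limsup_{\eta\to\infty}\|T(\lambda+\ii\eta)\|\le b<1$. Hence $B$ is defined, and $N(z)$ is invertible for $z\notin\R$. For $\Im z>0$ write $N(z)=X\pm\ii Y$, where $X=X^*$ and $Y=\Im T(z)\ge0$. Both operators $G=(\Im z)^{1/2}CR_0(z)$ and $G=(\Im z)^{1/2}CR_0(\bar z)$, taken on $\fH$, satisfy $GG^*=Y$. Their polar decompositions and \eqref{res} give
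\[
\rho(z)=\|Y^{1/2}N(z)^{-1}Y^{1/2}\| .
\]
Suppose that $X$ is positive and invertible, and put $\Lambda=X^{-1/2}YX^{-1/2}$. Then $N(z)=X^{1/2}(I\pm\ii\Lambda)X^{1/2}$, and
\[
\rho(z)=\|\Lambda(I\pm\ii\Lambda)^{-1}\|=\sin\arctan\|\Lambda\| .
\]
So in this case $\arcsin\rho(z)$ is the least angle for which $N(z)$ is sectorial.

Let $\Omega$ be the half-line $\lambda+\ii(0,\infty)$ or the upper half-plane, and suppose that $\sup_\Omega\rho=\sin\theta<1$. The set of $z\in\Omega$ at which $X$ is positive and invertible is relatively open and nonempty. It is also relatively closed. Indeed, at a limit point we have $X\ge0$ and $0\le Y\le(\tan\theta)X$. If $Xx_n\to0$ for unit vectors $x_n$, then $Yx_n\to0$ as well, which contradicts the invertibility of $N(z)$. Thus $N(z)$ and $N(\bar z)=N(z)^*$ are $\theta$-sectorial for all $z\in\Omega$.

Theorem \ref{thm:sin} now gives \eqref{semi1} and the inequality ``$\le$'' in \eqref{semi2}. Both are trivial if $\sup_\Omega\rho\ge1$. For the opposite inequality in \eqref{semi2}, take $f(t)=(t-\bar z)/(t-z)$, for which $\|f(A)-f(B)\|=2\rho(z)$.
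\end{proof}

Finally, a rank one perturbation shows that our bounds cannot be improved. The comparison with the Carleman operator used below also underlies \cite{Pu,KM}.

\begin{example}\label{exam}
Let $0<\nu<1$. Let $A$ be multiplication by $t$ in $L^2([-2,2],\frac1{2\pi}\sqrt{4-t^2}\dd t)$, let $c$ be the constant function $\sqrt\nu$, and let $V=\langle c,\cdot\rangle c$. Then $T(z)=\nu m(z)$, where $m(z)$ is the root of $m^2+zm+1=0$ with $|m|<1$. At $\lambda=2\nu$,
\[
T(\lambda+\ii0)=-\nu^2+\ii\nu\sqrt{1-\nu^2},\qquad|N(\lambda+\ii0)|=\sqrt{1-\nu^2}.
\]
So the right-hand sides of \eqref{main1}, \eqref{main2}, and \eqref{semi1} all equal $\nu$.

By \eqref{Tt}, the spectral measures of $c$ for $A$ and $B$ have the continuous densities
\[
p_A=\pi^{-1}\Im T(\cdot+\ii0),\qquad p_B=p_A\,|N(\cdot+\ii0)|^{-2}.
\]
Let $x=f(A)c$ and $y=g(B)c$, where $f$ and $g$ are bounded and compactly supported in $(-\infty,\lambda)$ and $(\lambda,\infty)$, respectively. Then
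\[
\langle x,y\rangle=\int_0^\infty\langle e^{\tau A}x,Ve^{-\tau B}y\rangle\dd\tau
=\iint\frac{\overline{f(s)}\,g(t)}{t-s}\,p_A(s)p_B(t)\dd s\dd t .
\]
The integral operator with kernel $1/(s+t)$ has norm $\pi$ in $L^2(0,\epsilon)$ for every $\epsilon>0$. Concentrating $f$ and $g$ near $\lambda$, we get
\[
\|P-Q\|\ge\|P^\perp Q\|\ge\pi\sqrt{p_A(\lambda)p_B(\lambda)}=\frac{\Im T(\lambda+\ii0)}{|N(\lambda+\ii0)|}=\nu .
\]
Hence \eqref{main1}, \eqref{main2} with $\Delta=(\lambda,\infty)$, and \eqref{semi1} are equalities, and Theorem \ref{thm:sin} is sharp for every $\theta$. In particular, the halving of the angle in \eqref{tan} has no counterpart in this generality.
\end{example}

\end{document}
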